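# On opetopes and test categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the category of all opetopes with contractions is a strict test category in the sense of Grothendieck, and that so is its subcategory of positive opetopes. We deduce that the usual category of opetopes, with face maps only, is a weak test category. The proofs use the positive covers and cuts that Zawadowski introduced to describe the cells of many-to-one computads.

## 1. Introduction

Grothendieck's theory of test categories [G], [M1] asks whether the presheaves on a given category of shapes model homotopy types in a canonical way. For a *weak test category*, the category of elements functor induces an equivalence with the homotopy category of spaces. For a *test category*, the presheaves moreover carry a model structure equivalent to that of simplicial sets [C]. For a *strict test category*, the cartesian product of presheaves also models the product of homotopy types.

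Simplices, cubes with connections [M2], Joyal's $\Theta$ [CM] and the atoms of [CH] form strict test categories, and trees form a test category [ACM]. For the opetopes of Baez and Dolan [BD], to our knowledge only one case has been settled. Zawadowski [Z3] proved that the *positive* opetopes with contractions form a test category. This leaves open strictness, the case of face maps only, and the case of opetopes with empty-domain faces, which supply the identities of opetopic higher categories. We settle all three.

### The results

A *contraction* of opetopes is an $\omega$-functor sending each generator to a generator or to an iterated identity on a generator. We consider four categories.

| category | objects | morphisms | earlier | this paper |
|---|---|---|---|---|
| $\mathbf{pOpe}_\iota$ | positive opetopes | contractions | test [Z3] | strict test |
| $\mathbf{Ope}_\iota$ | all opetopes | contractions | – | strict test |
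| $\mathbf{pOpe}$ | positive opetopes | face maps | – | weak test |
| $\mathbf{Ope}$ | all opetopes | face maps | – | weak test |

**Theorem 1.1.** *The categories $\mathbf{pOpe}_\iota$ and $\mathbf{Ope}_\iota$ are strict test categories.*

**Theorem 1.2.** *The categories $\mathbf{pOpe}$ and $\mathbf{Ope}$ are weak test categories.*

The second theorem cannot be improved, since the slices of $\mathbf{pOpe}$ and $\mathbf{Ope}$ over the point are trivial. It says that many-to-one computads model homotopy types. It also shows that the terminal many-to-one computad is contractible.

### Collapses and cuts

The cone and the cylinder on an opetope are in general not opetopes, so the usual ways of contracting a product of shapes are not available. Instead we take opetopes apart one face at a time.

The basic move is to *collapse* a face $e:s\to t$ whose domain is a single face, that is, to make it an identity. Suitable collapses reduce any positive opetope to the point. Other collapses create loops. For example, collapsing $e$ in the globe $a:e\Rightarrow x$ gives the opetope $a:1_s\Rightarrow x$. The key idea of [Z2] is that every opetope arises in this way from a positive one, its *positive cover*, and that collapses are undone by *cutting* linear orders.

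In [Z2] cuts are used to build a single cover. We use all cuts at once. To lift a contraction $P\to X/e$ to $X$, one has to decide where, along certain paths of faces of $P$, the label $s$ changes to $t$. These decisions form a presheaf, and we prove that it is contractible. Hence every base change of a collapse is a weak equivalence. This one fact handles both products and empty-domain faces.

We compute with Steiner's description of opetopes by chain complexes [S2]. The gluing in Lemma 4.1 is a relative form of the ordering of flags used in [Z3] to describe cylinders. The results of [Z3] are not assumed.

### Content of the paper

Section 2 recalls the combinatorics of opetopes. Section 3 describes how to split a face in two, and Section 4 shows that presheaves of cuts are contractible. Section 5 applies this to collapses, and Section 6 proves Theorem 1.1. Section 7 constructs products of many-to-one computads, which are used in Section 8 to prove Theorem 1.2. The facts (A1)–(A5) about test categories are collected in the Appendix.

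### Notation and conventions

We identify a computad with the strict $\omega$-category that it generates, and we call its generators *faces*. The source and target of a cell $a$ are $\partial^-a$ and $\partial^+a$. The letters $P,P'$ denote positive opetopes, and $X,Y,Z$ denote many-to-one computads. As a rule $z$ has dimension $j$, the faces $u,w$ have dimension $j+1$, and $\nu$ has dimension $j+2$. The edges of a rooted tree are ordered so that the root is the largest. Unless stated otherwise, presheaves are presheaves on $\mathbf{pOpe}_\iota$.

## 2. Opetopes and contractions

### Many-to-one computads

A computad is *many-to-one* if the target $\gamma u$ of every face $u$ of positive dimension is a face. It is *positive* if, in addition, no face has an identity as its source. Morphisms of computads send faces to faces.

Many-to-one computads are equivalent to presheaves on $\mathbf{Ope}$ [HMZ], [HT], and positive ones to presheaves on $\mathbf{pOpe}$ [Z1]. The opetopes are the representable computads, that is, those generated by the principal ordered face structures of [Z2]. We take these categories to be skeletal. Then every non-identity face map raises dimension.

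We use the standard description of cells [HMZ], [HT]. For $d\ge1$, the $d$-cells whose target is a face correspond bijectively to finite rooted trees with nodes labelled by $d$-faces and edges labelled by $(d-1)$-faces. We call these cells *trees*, and we count a vertex as a tree with one node.

The output of a node labelled $u$ is labelled $\gamma u$. Its inputs are indexed by, and labelled like, the nodes of the tree $\partial^-u$. A tree without nodes is an identity. The leaves of a tree correspond to the nodes of its source. Finally, a cell whose target is an identity is itself an identity.

A *contraction* $f:Y\to X$ is an $\omega$-functor sending each face to a face or to an iterated identity on a face. In the first case the face *survives*, and in the second it is *killed*. Comparing $f(\partial^\pm u)$ with $\partial^\pm f(u)$, one sees how $f$ acts on a tree:

- a surviving node has a surviving output, and its surviving inputs correspond to the inputs of its image;
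- a killed node with a surviving output has exactly one surviving input, and these two edges are merged;
- everything below a killed edge is killed and erased.

We write $NX$ for the presheaf whose elements over $P$ are the contractions $P\to X$. Thus $NP$ is the representable presheaf.

### Positive opetopes

The following is [S2, Theorems 2.7, 4.1, 5.2, 5.3 and Propositions 2.8, 3.9] in the case without thin elements, together with the full embedding theorem of [S1].

**Proposition 2.1.** *Passing to chain complexes identifies positive opetopes with the finite augmented chain complexes with a basis such that:*

1. *vertices have augmentation $1$, and each basis element $u$ of positive dimension has $\partial u=\gamma u-\delta u$, where $\gamma u$ is a basis element and $\delta u$ is a sum of basis elements other than $\gamma u$;*
2. *the relation that links each term of $\delta u$ to $\gamma u$ has no cycles;*
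3. *one basis element generates all the others under $\gamma$ and $\delta$.*

*The $\omega$-functors correspond to the augmented chain maps with non-negative coefficients. In such a complex $\delta u$ is a non-empty sum of distinct basis elements, which we regard as a set. The $j$-faces are the edges of a rooted tree $T_j$ whose nodes are the leaves of $T_{j+1}$. A node $u$ has inputs $\delta u$ and output $\gamma u$.*

Contractions then correspond to the augmented chain maps sending each basis element to a basis element or to $0$.

A *regular complex* $L$ is a finite augmented chain complex with a basis satisfying condition 1, in which every basis element $x$ generates a positive opetope $\langle x\rangle$. Its basis elements are again called faces. Contractions of regular complexes are the chain maps just described, and $NL$ is the presheaf of contractions into $L$.

For a $j$-face $z$, let $\Lambda(z)$ be the set of $(j+1)$-faces $w$ with $z=\gamma w$ or $z\in\delta w$.

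**Lemma 2.2.** *Let $P$ be a positive opetope and $j<\dim P$.*

1. *For a $(j+1)$-face $w$, the leaves $u\le w$ of $T_{j+1}$ are the nodes of a subtree of $T_j$ with root $\gamma w$ and set of leaves $\delta w$. In particular, the members of $\delta w$ are pairwise incomparable and smaller than $\gamma w$.*
2. *Let $u^+$ and $u^-$ be the nodes of $T_j$ having $z$ as output and as input, respectively. Then $\Lambda(z)$ is the geodesic in $T_{j+1}$ from the leaf $u^+$ to the leaf $u^-$, with the root replacing a missing one. It first goes up through the faces with $\gamma w=z$, and then down through the faces with $z\in\delta w$.*

*Proof.* Applying $\partial\partial=0$ at the nodes of $T_{j+1}$ gives $\partial w=\sum\partial u$, summed over the leaves $u\le w$.

Ad 1. Each connected component of this set of nodes of $T_j$ contributes its root to the sum with sign $+$, and its leaves with sign $-$. Nothing cancels, and $\partial w$ has one positive term. So there is one component.

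Ad 2. The coefficient of $z$ in $\partial w$ is $1$ if $w$ lies above $u^+$ but not above $u^-$. It is $-1$ in the opposite case, and $0$ otherwise. $\Box$

We order $\Lambda(z)$ along this geodesic.

A *path* $\pi$ in $T_j$ is a sequence $z_1<\dots<z_r$ in which consecutive members are an input and the output of a node. Its set of *incidences* is
$$W(\pi)=\{(z,w): z\in\pi,\ w\in\Lambda(z)\},$$
ordered lexicographically. Since $\Lambda(z_i)$ ends at the leaf where $\Lambda(z_{i+1})$ begins, $W(\pi)$ describes a walk in $T_{j+1}$.

**Lemma 2.3.** *Let $g:P'\to L$ be a contraction into a regular complex.*

1. *If $u$ survives, then $g(\gamma u)=\gamma g(u)$, and $g$ maps the surviving members of $\delta u$ bijectively onto $\delta g(u)$. If $u$ is killed, then either $\gamma u$ and all of $\delta u$ are killed, or $\gamma u$ and exactly one member of $\delta u$ survive and have the same image.*
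2. *The map $g$ is onto $\langle x\rangle$ for some face $x$ of $L$.*

*Suppose now that $L=P$ is a positive opetope and that $\pi$ is a path in $P$.*

3. *If $z\le z'$ and $z$ survives, then $z'$ survives and $g(z)\le g(z')$. The set $g^{-1}(\pi)$ is a path or is empty.*
4. *Call $(z',u')\in W(g^{-1}\pi)$ surviving if $u'$ survives. Then $g$ induces an order-preserving map from the surviving incidences to $W(\pi)$. If $\pi=\{z\}$, the surviving incidences over $(z,w)$ correspond bijectively to the members of $g^{-1}(w)$. They come in the order $\le$ if $\gamma w=z$, and in the opposite order otherwise.*

*Proof.* Ad 1. Compare coefficients in $g(\partial u)=\partial g(u)$.

Ad 2. The roots of the trees of $P'$ are its top face and the iterated targets of that face. Let $x$ be the image of the surviving root of largest dimension. By 1, the image of $g$ contains $\langle x\rangle$.

Conversely, follow a surviving $j$-face $z$ towards the root. If we pass only killed nodes, then $g(z)$ is $x$ or an iterated target of $x$. Otherwise $g(z)\in\delta g(u)$ for the first surviving node $u$. Descending induction on $j$ gives $g(z)\in\langle x\rangle$.

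Ad 3. The first claim follows from 1, and it shows that $g^{-1}(\pi)$ is convex. Suppose that two of its members are incomparable. Their ways to the root meet at a node $u$ through two distinct inputs, and both inputs survive. By 1, the images of these inputs are distinct members of $\delta g(u)$, hence incomparable. But both images lie above the least member of $\pi$, so they are comparable, a contradiction.

Ad 4. By 3, it suffices to treat $\pi=\{z\}$. By 1, a surviving $u'$ occurs in one incidence if $g(u')\in\Lambda(z)$, and in none otherwise. A killed $u'$ occurs in two incidences or in none.

The edges that a walk in a tree crosses an odd number of times form the geodesic between its ends. Here they are exactly the surviving edges of the walk. Each is crossed once, so they are met in their order on the geodesic. Thus the surviving incidences first go up through the faces whose target lies over $z$, and then down through the others. Now apply 3 in dimension $j+1$. $\Box$

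By part 2, $N$ preserves unions and intersections of subcomplexes.

## 3. Splitting a face

For a morphism $F\to NL$ and a subcomplex $K\subseteq L$, let $F|K$ be the inverse image of $NK$. We call the morphism *cell-like* if $F|\langle x\rangle$ is aspherical for every face $x$ of $L$.

**Lemma 3.1.**

1. *If $F\to NL$ is cell-like, then $F|K\to NK$ is a weak equivalence for every subcomplex $K$.*
2. *If $F\to NM$ is cell-like and a contraction $M\to L$ induces a cell-like morphism, then the composite $F\to NL$ is cell-like.*
3. *Let $F=F_1\cup\dots\cup F_r$ lie over $NP$. If each $F_i$ is cell-like and each $(F_1\cup\dots\cup F_i)\cap F_{i+1}$ maps isomorphically to $NP$, then $F$ is cell-like.*

*Proof.* Ad 1. Let $x$ be a maximal face of $K$. Write $K=(K-\{x\})\cup\langle x\rangle$, and use (A1) and induction on the number of faces.

Ad 2. The inverse image of $N\langle x\rangle$ in $NM$ is $NK$, where $K$ consists of the faces $y$ such that $\langle y\rangle$ maps into $\langle x\rangle$. Apply 1.

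Ad 3. Apply (A1) over each face of $P$. $\Box$

Let $z$ be a $j$-face of a regular complex $L$. Let $p:\Lambda(z)\to\{0,1\}$ be a function which is order-preserving inside every $\langle x\rangle$ containing $z$. We define a complex $L[z,p]$ as follows.

- Replace $z$ by two copies $z^0,z^1$, and add a $(j+1)$-face $e$ with $\partial e=z^1-z^0$.
- In the boundary of each $w\in\Lambda(z)$, replace $z$ by $z^{p(w)}$.
- Let $\nu$ be a $(j+2)$-face with $z\in\langle\nu\rangle$. By Lemma 2.2, $\Lambda(z)$ has two members $w<w'$ in $\langle\nu\rangle$, and they contribute $-z$ and $+z$ to $\partial\partial\nu$. If $p(w)<p(w')$, add $e$ to $\delta\nu$.

Let $q:L[z,p]\to L$ kill $e$ and send both copies of $z$ to $z$.

**Lemma 3.2.**

1. *$L[z,p]$ is a regular complex.*
2. *The lifts along $q$ of a contraction $g:P'\to L$ correspond to the order-preserving maps $h:g^{-1}(z)\to\{0,1\}$ such that $h(z')=p(gu')$ for every surviving incidence $(z',u')$ over $z$.*
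3. *The morphism $Nq$ is cell-like.*

*Proof.* Ad 1. We have $\partial\partial=0$ in dimension $j+2$ by construction. In dimension $j+3$, the chain $\partial\partial y$ is a cycle killed by $q$. It is therefore a multiple of $e$, and hence zero. Condition 1 of Proposition 2.1 is clear.

The subcomplex generated by a face maps into a single $\langle x\rangle$, where condition 2 holds. So a cycle among its $j$-faces could use only steps given by $e$, which is impossible. A cycle among its $(j+1)$-faces cannot contain $e$, since $e$ is not a target. Thus every face generates a positive opetope.

Ad 2. A lift $g'$ defines $h$ by $g'(z')=z^{h(z')}$. On a surviving $(j+1)$-face $u'$ the value of $g'$ is forced, and the chain map equation at $u'$ is the stated condition.

On a killed $(j+1)$-face $u'$ the value is $0$ or $e$, and it is determined by $g'(\partial u')$. There is a condition only if $\gamma u'$ and some $z'\in\delta u'$ lie over $z$, and the condition is $h(z')\le h(\gamma u')$. Since $g^{-1}(z)$ is a path through killed nodes, these inequalities say that $h$ is order-preserving.

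In all other dimensions $g'$ is forced. For a $(j+2)$-face $\nu$, the difference $\partial g'\nu-g'\partial\nu$ is a cycle and a multiple of $e$, so it vanishes. The remaining equations follow from those for $g$.

Ad 3. Consider the part of $L[z,p]$ over $\langle x\rangle$. If $z\notin\langle x\rangle$, it is $\langle x\rangle$. If $x=z$, it is $\langle e\rangle$.

Otherwise, suppose first that $p$ is not constant inside $\langle x\rangle$. Then $p$ jumps at some node $\nu$ of $T_{j+1}$, so $e\in\delta\nu$. Hence the part over $\langle x\rangle$ is generated by $x$ and is a positive opetope. If instead $p$ has the constant value $i$, this part is the union of a copy of $\langle x\rangle$ with $\langle e\rangle$ along $\langle z^i\rangle$. In every case it gives an aspherical presheaf. $\Box$

## 4. Presheaves of cuts

Let $\pi$ be a path in $P$, and let $W_0,W_1\subseteq W(\pi)$. An element of the presheaf
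$$\mathrm{Cut}(\pi;W_0,W_1)$$
over $P'$ is a pair $(g,h)$. Here $g:P'\to P$ is a contraction and $h:g^{-1}(\pi)\to\{0,1\}$ is an order-preserving map. We require that $h(z')=i$ whenever $(z',u')$ is a surviving incidence whose image lies in $W_i$. Restriction is by composition, and $(g,h)\mapsto g$ is a morphism to $NP$.

We omit $W_0,W_1$ when they are empty, and we identify $W(\{z\})$ with $\Lambda(z)$.

*Example.* If $P$ is the arrow and $z$ is its source vertex, then $\mathrm{Cut}(z)$ is represented by a triangle. One of the two source edges of the triangle lies over $z$.

**Lemma 4.1.** *Let $z$ be a $j$-face of $P$. Let $\Lambda_0$ be an initial segment and $\Lambda_1$ a final segment of $\Lambda(z)$, disjoint from each other. Then $\mathrm{Cut}(z;\Lambda_0,\Lambda_1)\to NP$ is cell-like. It is induced by a contraction $L\to P$ from a regular complex, which is bijective on faces of dimension less than $j$.*

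*Proof.* We use descending induction on $j$. Let $w_1<\dots<w_r$ be the members of $\Lambda(z)$ outside $\Lambda_0\cup\Lambda_1$. For $j=\dim P$ there are none.

For $g:P'\to P$, let $\Gamma(g)$ be the linearly ordered set of surviving incidences over $z$. By Lemma 2.3.4 it is the ordinal sum of the fibres $g^{-1}(w)$ for $w\in\Lambda(z)$, some of them reversed. Let $Q$ be the presheaf of pairs $(g,\kappa)$, where $\kappa:\Gamma(g)\to\{0,1\}$ is order-preserving and has value $i$ over $\Lambda_i$. We first describe $Q$.

If $r=0$, then $Q=NP$. Otherwise let $Q_i\subseteq Q$ consist of the pairs in which $\kappa$ is $0$ over $w_l$ for $l<i$ and $1$ over $w_l$ for $l>i$. Then $Q=Q_1\cup\dots\cup Q_r$. We have $Q_i\cong\mathrm{Cut}(w_i)$, replacing $\kappa$ by $1-\kappa$ if the fibre is reversed. The intersection $(Q_1\cup\dots\cup Q_i)\cap Q_{i+1}$ consists of the pairs in which $\kappa$ is $0$ up to $w_i$ and $1$ from $w_{i+1}$ on. So it is a copy of $NP$.

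By induction, each $Q_i$ comes from a regular complex over $P$. The copies of $NP$ are sections, so they come from subcomplexes isomorphic to $P$. Gluing along these subcomplexes gives $Q=NM$ for a regular complex $M$. The contraction $M\to P$ is bijective on faces of dimension at most $j$, and $Q\to NP$ is cell-like by Lemma 3.1.3. By Lemma 2.3.1, this contraction kills no $(j+1)$-face. We write $z$ also for the face of $M$ over $z$.

Next we split $z$ in $M$. For each face $x$ of $M$, the inclusion $\langle x\rangle\to M$ is an element $(g_x,\kappa_x)$ of $Q$. If $z\in\langle x\rangle$, then $\Gamma(g_x)$ is the ordered set $\Lambda(z)$ of $\langle x\rangle$. For $u\in\Lambda(z)$ in $M$, put $p(u)=\kappa_u(u)$.

By naturality, $p$ agrees with $\kappa_x$ inside $\langle x\rangle$, so it is order-preserving there. Also by naturality, if $g':P'\to M$ corresponds to $(g,\kappa)$, then $\kappa(u')=p(g'u')$.

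By Lemma 3.2.2, an element of $N(M[z,p])$ is therefore a triple $(g,\kappa,h)$, where $(g,\kappa)\in Q$, the map $h:g^{-1}(z)\to\{0,1\}$ is order-preserving, and $\kappa(z',u')=h(z')$ on $\Gamma(g)$. Since $h$ determines $\kappa$, these triples are exactly the elements of $\mathrm{Cut}(z;\Lambda_0,\Lambda_1)$. So we may take $L=M[z,p]$. The morphism $NL\to NP$ is cell-like by Lemmas 3.2.3 and 3.1.2. $\Box$

**Proposition 4.2.** *If every member of $W_0$ precedes every member of $W_1$, then $\mathrm{Cut}(\pi;W_0,W_1)\to NP$ is an aspherical morphism.*

*Proof.* By Lemma 2.3, the pullback along any $g:P'\to P$ is either $NP'$ or a presheaf of the same kind for the path $g^{-1}(\pi)$, and it again satisfies the hypothesis. So it suffices to show that $R=\mathrm{Cut}(\pi;W_0,W_1)$ is aspherical. We use induction on $\dim P$.

Write $\pi=(z_1<\dots<z_r)$. Let $(z_a,w^0)$ be the last member of $W_0$, and let $(z_b,w^1)$ be the first member of $W_1$. If $W_0$ is empty put $a=1$, and if $W_1$ is empty put $b=r$; the corresponding condition below is then omitted. We have $a\le b$.

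For $a\le c\le b$, let $R_c$ consist of the elements $(g,h)$ of $\mathrm{Cut}(\pi)$ such that:

- $h$ is $0$ over $z_l$ for $l<c$, and $1$ over $z_l$ for $l>c$;
- if $c=a$, then $h(z')=0$ for the surviving incidences $(z',u')$ over $(z_a,w)$ with $w\le w^0$ in $\Lambda(z_a)$;
- if $c=b$, then $h(z')=1$ for the surviving incidences over $(z_b,w)$ with $w\ge w^1$ in $\Lambda(z_b)$.

Then $R_c\subseteq R$, and $R_c$ is cell-like over $NP$ by Lemma 4.1. The intersection $(R_a\cup\dots\cup R_c)\cap R_{c+1}$ is the copy of $NP$ given by cutting between $z_c$ and $z_{c+1}$. Hence $R^\circ=R_a\cup\dots\cup R_b$ is cell-like, and in particular aspherical.

Let $(g,h)\in R$ with $g$ onto $P$. There are then surviving incidences over $(z_a,w^0)$ and $(z_b,w^1)$. Since $h$ is order-preserving, Lemma 2.3.4 gives $(g,h)\in R^\circ$. So if $\partial P$ is the union of the proper faces of $P$, then
$$R=R^\circ\cup R|\partial P .$$

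By induction, $R|\partial P$ is cell-like over $N\partial P$, and so is $R^\circ|\partial P$. By Lemma 3.1.1, the inclusion $R^\circ|\partial P\to R|\partial P$ is a weak equivalence. By (A1), so is $R^\circ\to R$. $\Box$

## 5. Collapses

Let $e$ be a $k$-face of a many-to-one computad $X$, with $k\ge1$. Assume that its source is a single face $s$, that its target $t$ differs from $s$, and that $e$ is not the target of any face.

The *collapse* $q:X\to X/e$ is the quotient making $e$ an identity. The $\omega$-category $X/e$ is a many-to-one computad. Its faces are those of $X$, with $e$ removed and with $s,t$ identified to one face $m$. The source of each face is the image under $q$ of its source in $X$.

**Theorem 5.1.** *The morphism $Nq:NX\to N(X/e)$ is aspherical.*

### Some technical lemmas

**Lemma 5.2.** *Let $d\ge k$, and let $a,b$ be parallel $d$-cells of $X$ whose target is a face or an identity. If $qa=qb$, then $a=b$.*

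*Proof.* If the target is an identity, then $a$ and $b$ are both the identity on it. So assume that they are trees.

Let $d=k$. Each edge of $qa$ comes from a chain of nodes labelled $e$ in $a$. As $s\ne t$, this chain has length $0$ or $1$, and the length is determined by the labels at its two ends. These labels can be read from the adjacent nodes of $qa$, or from the source and target of $a$. So $qa$ and the boundary of $a$ determine $a$.

Let $d>k$. Then $q$ kills no node. A tree without nodes is determined by its target. In any other tree, $q$ erases only the edges labelled $e$. These are leaves, because $e$ is not a target, and they can be restored from the labels of the nodes. $\Box$

Fix a contraction $f:P\to X/e$. Let $F$ be the set of $(k-1)$-faces $z$ of $P$ with $f(z)=m$.

Suppose that a $k$-face $u$ survives $f$, and that $z\in F$ lies in its boundary. Then $z$ corresponds to the target of $f(u)$ or to one node of its source. In $X$, this position is labelled $s$ or $t$. We put $p(z,u)=0$ in the first case and $p(z,u)=1$ in the second.

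**Lemma 5.3.** *The lifts of $f$ to contractions $P\to X$ correspond to the maps $h:F\to\{0,1\}$ such that:*

1. *if a $k$-face $u$ is killed, $\gamma u\in F$, and $z$ is the surviving member of $\delta u$, then $h(z)\le h(\gamma u)$;*
2. *$h(z)=p(z,u)$ whenever $p(z,u)$ is defined.*

*Proof.* We build a lift $l$ dimension by dimension. Below dimension $k-1$ it is forced. In dimension $k-1$ it amounts to choosing $s$ or $t$ for each member of $F$, and we record this choice by $h$. Every choice is allowed, since $s$ and $t$ are parallel.

Let $u$ be a $k$-face. If $u$ survives, then $l(u)$ must be the unique face over $f(u)$, and this face has the required boundary exactly when 2 holds at $u$. If $u$ is killed and $\gamma u\in F$, then $l(u)$ must be $1_s$, $1_t$ or $e$. One of these has the required boundary exactly when 1 holds at $u$. If $u$ is killed and $\gamma u\notin F$, then $l(\partial^-u)=l(\gamma u)$, and $l(u)$ must be the identity on this cell.

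Let $\dim u>k$. If $u$ survives, let $w$ be the unique face of $X$ over $f(u)$. Then $l(\gamma u)=\gamma w$. The cells $l(\partial^-u)$ and $\partial^-w$ are therefore parallel, and they are equal by Lemma 5.2. So $l(u)=w$ is the unique choice. If $u$ is killed, Lemma 5.2 gives $l(\partial^-u)=l(\gamma u)$, and the unique choice is the identity on this cell. $\Box$

Link two members of $F$ if they are an input and the output of a killed node of $T_{k-1}$. This divides $F$ into paths $\pi_1,\dots,\pi_n$. If $u$ is a killed $k$-face, then all nodes of its subtree (Lemma 2.2.1) are killed. Hence the faces $z$ and $\gamma u$ in condition 1 lie on the same path.

**Lemma 5.4.** *For each of these paths $\pi$, the function $p$ is order-preserving on the subset of $W(\pi)$ where it is defined.*

*Proof.* The walk $W(\pi)$ in $T_k$ turns back only at the nodes joining the members of $\pi$. These are killed leaves of $T_k$. Let $(z,u)<(z',u')$ be incidences such that $u$ and $u'$ survive $f$, with no such incidence between them.

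After $u$, the walk arrives at a node $\nu$ of $T_k$, whose output survives. Everything below a killed edge is killed. So the walk makes some excursions into killed inputs of $\nu$, returning to $\nu$ each time, and then leaves $\nu$ through $u'$. During an excursion into the input $v$, it passes from a member of $\delta v$ to $\gamma v$.

Hence $z$ and $z'$ are joined in the source tree of $\nu$ by a path through killed nodes. This path becomes a single edge of the tree $f(\partial^-\nu)$. The incidences $(z,u)$ and $(z',u')$ are the lower and upper ends of that edge. An end at $\gamma\nu$ means that the edge is a leaf or the root.

If $\nu$ is killed, then $f(\partial^-\nu)$ is the one-node tree $f(\gamma\nu)$. Both ends are then the same position in the boundary of $f(\gamma\nu)$, so $p(z,u)=p(z',u')$.

If $\nu$ survives, consider the source in $X$ of the face over $f(\nu)$. Our edge comes either from a single edge of that tree, or from a node $e$ running from $s$ to $t$. In both cases $p(z,u)\le p(z',u')$. $\Box$

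### The proof

*Proof of Theorem 5.1.* We have to show that the pullback of $Nq$ along $f$ is aspherical. By Lemma 5.3, its elements are the pairs $(g,h)$, where $g:P'\to P$ is a contraction and $h:g^{-1}(F)\to\{0,1\}$ satisfies conditions 1 and 2 for $fg$.

Let $W^i_0,W^i_1\subseteq W(\pi_i)$ be the sets where $p$ is $0$ and $1$. Condition 2 says that $h$ satisfies the constraints given by these sets. We claim that, given condition 2, condition 1 says that $h$ is order-preserving on each path $g^{-1}(\pi_i)$.

Suppose that $h$ is order-preserving on these paths. The two faces in an instance of condition 1 lie over the same $\pi_i$, so condition 1 holds.

Conversely, let $z'<z''$ be consecutive in $g^{-1}(\pi_i)$, joined by the node $u'$. If $fg$ kills $u'$, then $h(z')\le h(z'')$ by condition 1. Otherwise condition 2 and Lemma 5.4 give
$$h(z')=p(gz',gu')\le p(gz'',gu')=h(z'').$$

So the pullback is the fibre product over $NP$ of the presheaves $\mathrm{Cut}(\pi_i;W^i_0,W^i_1)$. By Lemma 5.4 and Proposition 4.2, each of them maps to $NP$ by an aspherical morphism. By (A2), their fibre product is aspherical. $\Box$

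## 6. Positive covers and strict test categories

A face $u$ of a positive opetope is *unary* if $\delta u$ has one member. An *ideal* is a set $J$ of unary faces, none of which is a target or lies in the domain of another member of $J$. We use the following result of Zawadowski.

**Theorem 6.1** ([Z2, Theorems 6.1 and 7.1, Proposition 6.5]). *The quotient $P/J$ of a positive opetope by an ideal is an opetope. Every opetope is of this form.*

The members of an ideal can be collapsed one after another. Indeed, the source of a member is never erased. Its two ends remain distinct, since they are separated by a node of a tree.

The quotient of [Z2] deletes $J$ from all domains, identifies the two ends of each member, and keeps the order of the remaining faces. A source tree is determined by the domain and this order. So $P/J$ has the same faces, targets and source trees as the result of the successive collapses. Theorem 5.1 now gives the following.

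**Corollary 6.2.** *The morphism $NP\to N(P/J)$ is aspherical. In particular, $NO$ is aspherical for every opetope $O$.* $\Box$

**Proposition 6.3.** *For all positive opetopes $P$ and $P'$, the presheaf $NP\times NP'$ is aspherical.*

*Proof.* We show that $NP\to1$ is an aspherical morphism, by induction on the number of faces of $P$. This is clear for the point.

Otherwise $P$ has unary faces, for instance its edges. Let $w$ be a unary face of maximal dimension $k$. The subtree associated with $w$ in Lemma 2.2.1 has one leaf, so its nodes are unary. Let $e$ be one of them. It is a leaf of $T_k$, hence not a target, and so $\{e\}$ is an ideal.

By the maximality of $k$, no face has domain $\{e\}$. Therefore the opetope $P/e$ is positive. Both morphisms $NP\to N(P/e)\to1$ are aspherical, by Corollary 6.2 and induction. Hence so is their composite. $\Box$

*Proof of Theorem 1.1.* In both categories the point is a terminal object. The arrow, with its two vertices, is a representable separating interval. By (A5), it remains to show that products of two representables are aspherical.

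For $\mathbf{pOpe}_\iota$ this is Proposition 6.3. It follows from (A5) that the product of any two aspherical presheaves on $\mathbf{pOpe}_\iota$ is aspherical.

Let $i:\mathbf{pOpe}_\iota\to\mathbf{Ope}_\iota$ be the inclusion. The restriction along $i$ of the presheaf represented by $O$ is $NO$, which is aspherical by Corollary 6.2. By (A3), restriction along $i$ preserves homotopy types. The product of the presheaves represented by $O$ and $O'$ restricts to $NO\times NO'$, which is aspherical. So this product is aspherical. $\Box$

## 7. Products of many-to-one computads

Call a cell of the $\omega$-category $X\times Y$ *basic* if each of its components is a face or an iterated identity on a face. By induction on dimension, we define a many-to-one computad $X\otimes Y$ and an $\omega$-functor $\lambda:X\otimes Y\to X\times Y$.

The vertices are the pairs of vertices. For $d\ge1$, a $d$-face is a pair $(a,c)$ such that:

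- $a$ is a tree of dimension $d-1$ in $X\otimes Y$;
- $c$ is a basic $d$-cell with source $\lambda a$;
- either $c$ is not an identity, or $a$ has at least two nodes.

This face has source $a$ and *label* $\lambda(a,c)=c$. Its target is the vertex $\partial^+c$ if $d=1$, and the pair $(\partial^-a,\partial^+c)$ if $d\ge2$.

We have to check that the last pair is a face. This is clear unless $\partial^+c$ is an identity. In that case $c$ is an identity, so $a$ has at least two nodes, and $\lambda a=\partial^+c$ is an identity. All nodes of $a$ then have identity labels, so each has at least two inputs. Hence $a$ has at least two leaves, that is, $\partial^-a$ has at least two nodes.

The target is parallel to $a$, because a face is determined by its source and its label.

**Proposition 7.1.** *The computad $X\otimes Y$ is the product of $X$ and $Y$ in the category of many-to-one computads and contractions. It is positive if $X$ and $Y$ are. In particular, $N(X\otimes Y)\cong NX\times NY$.*

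*Proof.* The components of $\lambda$ are contractions. Given contractions $Z\to X$ and $Z\to Y$, we construct their unique lift $l$ by induction on dimension. It is forced on vertices.

Let $u$ be a $d$-face of $Z$ with image $c$ in $X\times Y$. Put $a=l(\partial^-u)$ and $b=l(\gamma u)$. For $d=1$, the cell $l(u)$ must be $(a,c)$ if $c$ is not an identity, and $1_a$ otherwise. So let $d\ge2$.

Suppose first that $(a,c)$ is a face. Its target $(\partial^-b,\lambda b)$ is a face, so either $\lambda b$ is not an identity or $\partial^-b$ has at least two nodes. In both cases $b$ is not an identity. So $b$ is a face, and it equals the target of $(a,c)$. Thus $l(u)=(a,c)$ is possible. An identity is not possible, since it would require $c$ to be an identity and $a=b$ to have at most one node.

Suppose now that $(a,c)$ is not a face. Then $l(u)$ can only be an identity, and we must show that $c$ is an identity and that $a=b$. If the common target of $a$ and $b$ is an identity, then $a$, $b$ and $c$ are identities, and we are done.

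Otherwise $a$ is a tree. Hence $c$ is an identity and $a$ has at most one node. So each of $a,b$ is a face or an identity on a face, and $\lambda a=\lambda b$. Two parallel faces with the same label are equal, and so are two parallel identities. The mixed case would give a face with an identity label and a one-node source, which is excluded. Thus $a=b$.

Finally, let $X$ and $Y$ be positive. If the source $a$ of a face $(a,c)$ had no nodes, then $c$ would have an identity as its source. So $c$ would be an identity, contrary to the definition of a face. $\Box$

## 8. The category of opetopes is a weak test category

In this section $\mathbf A$ is either $\mathbf{Ope}$ or $\mathbf{pOpe}$. We regard presheaves on $\mathbf A$ as computads. We write $|X|$ for the classifying space of $\mathbf A/X$.

**Lemma 8.1.** *There is a weak equivalence $|NX|\to|X|$.*

*Proof.* Let $f:P\to X$ be a contraction. The top face of $P$ goes to a face $x$, or to an iterated identity on $x$. Let $\tau_f:O_f\to X$ be the element of $X$ corresponding to $x$.

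By [Z2, Proposition 15.2] (see also [H]), $f$ factors uniquely as $\tau_f f'$, where the $\omega$-functor $f':P\to O_f$ sends the top face to the top face or to an iterated identity on it. A morphism of computads preserves the shapes of trees and reflects identities. Hence $f'$ is a contraction.

By uniqueness of these factorizations, $f\mapsto(O_f,\tau_f)$ is a functor from the category of elements of $NX$ to $\mathbf A/X$. For the same reason, its comma category over an element $O\to X$ is the category of elements of $NO$. That category is contractible by Corollary 6.2, so Quillen's Theorem A applies. $\Box$

**Proposition 8.2.** *Let $X$ be a presheaf on $\mathbf A$ such that maps into $X$ extend along all monomorphisms. Then $X$ is aspherical.*

*Proof.* The computad $X$ has a vertex $v$, and any two vertices are joined by an edge. So $|NX|$ is non-empty and connected.

Let $v$ also denote the constant contraction $X\to X$. Consider the three contractions
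$$(\mathrm{id},v),\quad (v,\mathrm{id}),\quad(\mathrm{id},\mathrm{id}):\ X\longrightarrow X\otimes X .$$
They send faces to faces injectively. Comparing labels shows that their images meet pairwise only in the vertex $(v,v)$. So the union of the images maps to $X$ by the identity on each of the three copies. By hypothesis, this map extends to a morphism of computads $\mu:X\otimes X\to X$.

By Proposition 7.1, Theorem 1.1 and (A5), the projections give a weak equivalence
$$|N(X\otimes X)|\simeq|NX|\times|NX| .$$
For $n\ge1$, let $G=\pi_n(|NX|,v)$. Then $\mu$ induces a homomorphism $\mu_*:G\times G\to G$ with
$$\mu_*(\alpha,1)=\mu_*(1,\alpha)=\mu_*(\alpha,\alpha)=\alpha .$$
Hence $\alpha=\alpha^2$ for all $\alpha\in G$, and $G$ is trivial. So $NX$ is aspherical, and so is $X$ by Lemma 8.1. $\Box$

*Proof of Theorem 1.2.* Let $C$ be a small category with a terminal object, and put $X(O)=\mathrm{Hom}_{\mathbf{Cat}}(\mathbf A/O,C)$. By (A4), it suffices to show that $X$ is aspherical.

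Every non-identity morphism of $\mathbf A$ raises dimension. So $\mathbf A/O$ is obtained from $\mathbf A/\partial O$ by adjoining a terminal object, where $\partial O$ is the subpresheaf of non-identity maps into $O$. Every functor $\mathbf A/\partial O\to C$ therefore extends to $\mathbf A/O$. In other words, maps into $X$ extend along $\partial O\to O$. By induction on dimension they extend along all monomorphisms. Now apply Proposition 8.2. $\Box$

**Corollary 8.3.** *The terminal many-to-one computad is aspherical. For all many-to-one computads $X$ and $Y$, we have $|X\otimes Y|\simeq|X|\times|Y|$.*

*Proof.* The first claim is a case of Proposition 8.2. The second follows from Lemma 8.1, Proposition 7.1 and Theorem 1.1. $\Box$

## 9. Appendix

**Test categories.** Let $A$ be a small category. For a presheaf $F$ on $A$, let $|F|$ be the classifying space of its category of elements $A/F$. A morphism is a *weak equivalence* if it induces a weak homotopy equivalence of these spaces. The presheaf $F$ is *aspherical* if $|F|$ is weakly contractible. A morphism $F\to G$ is *aspherical* if its pullback along every map from a representable to $G$ is an aspherical presheaf.

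The category $A$ is a *weak test category* if, for every small category $C$, the counit $A/i_A^*C\to C$ is a weak equivalence, where $i_A^*C(a)=\mathrm{Hom}_{\mathbf{Cat}}(A/a,C)$. It is a *test category* if $A$ and all its slices are weak test categories. It is a *strict test category* if, moreover, products of two representables are aspherical.

We use the following facts from [M1, Chapter 1].

**(A1)** Representables are aspherical. If $F=F_1\cup F_2$, then $|F|$ is the homotopy pushout of $|F_1|\leftarrow|F_1\cap F_2|\to|F_2|$.

**(A2)** Aspherical morphisms are weak equivalences. They are stable under pullback and composition.

**(A3)** Let $i:A\to B$ be a functor such that $i^*$ sends representables to aspherical presheaves. Then $|i^*F|\to|F|$ is a weak equivalence for every presheaf $F$ on $B$.

**(A4)** The category $A$ is a weak test category if and only if $i_A^*C$ is aspherical for every small category $C$ with a terminal object.

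**(A5)** Suppose that $A$ has a terminal object and that products of two representables are aspherical. Then $|F\times G|\to|F|\times|G|$ is a weak equivalence for all $F$ and $G$. If in addition there is an aspherical *separating interval*, that is, an aspherical presheaf with two global sections whose equalizer is empty, then $A$ is a strict test category.
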